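\documentclass[10pt, a4paper, twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\HH{\mathcal{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Pencils of Enriques surfaces]{The defect of the integral Hodge conjecture on pencils of Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the non-zero groups which occur as the defect of the integral Hodge conjecture on a pencil of Enriques surfaces are exactly the groups $(\Z/2)^r$, and that such a group occurs in Kodaira dimension zero if and only if $r\leq 14$. All cases are realized over $\Q$ by simply connected threefolds with torsion-free cohomology. In particular, the conjecture fails on a threefold of Kodaira dimension zero with $CH_0=\Z$. As an application, we construct a pencil of Kodaira dimension zero whose multisections all have even degree.
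\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth complex projective variety. The classes of codimension $p$ cycles form a subgroup $H^{2p}_{\alg}(X,\Z)$ of the group $Hdg^{2p}(X,\Z)$ of integral Hodge classes. The integral Hodge conjecture predicts the vanishing of the \emph{defect}
\[
Z^{2p}(X)=Hdg^{2p}(X,\Z)/H^{2p}_{\alg}(X,\Z).
\]
It is false in general, as shown by Atiyah--Hirzebruch \cite{AH} and Koll\'ar \cite{BCC}. On a threefold only $Z^4(X)$ can be non-zero, and this group is finite and birationally invariant. It vanishes if $X$ is uniruled, by Voisin \cite{V}, and if $\kappa(X)=0$ and $h^0(K_X)>0$, by Totaro \cite[Theorem 4.1]{T}.

By an \emph{Enriques fibration} we mean a smooth projective threefold with a morphism to a smooth projective curve whose general fiber is an Enriques surface. It is a \emph{pencil} if the curve is $\P^1$. Ottem and Suzuki \cite{OS1} constructed a pencil over $\Q$ with torsion-free cohomology and $Z^4(X)\neq0$. In \cite{OS2} they found pencils for which the $2$-torsion subgroup of $Z^4(X)$ is $(\Z/2)^{46}$. These threefolds have Kodaira dimension one.

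In this paper, we determine all the possible defects, and the least Kodaira dimension in which each of them occurs.

\begin{thm}[=Theorems \ref{exponent}, \ref{bound}, \ref{examples}]\label{main}\leavevmode
\begin{enumerate}
\item[(i)] Every Enriques fibration $X$ satisfies $Z^4(X)\simeq(\Z/2)^r$ for some $r\geq0$.
\item[(ii)] If $X$ is a pencil of Kodaira dimension zero, then $r\leq14$.
\item[(iii)] For every $r\geq1$ there is a simply connected pencil $X$ defined over $\Q$ with torsion-free cohomology and $Z^4(X)\simeq(\Z/2)^r$. If $r\leq14$, it can be chosen of Kodaira dimension zero.
\end{enumerate}
\end{thm}

Parts (i) and (ii) make no assumption on the singular fibers. Part (i) shows, for instance, that the group $(\Z/2)^{46}$ of \cite{OS2} is the whole defect.

Part (iii) should be compared with the known counterexamples of Kodaira dimension zero. Those of Benoist--Ottem \cite{BO} and Alexandrou \cite{A} are products of a surface with an elliptic curve. Those of Diaz \cite{D} are Kummer threefolds; they are simply connected, have torsion-free cohomology and can be defined over $\Q$, but they have $h^{2,0}=3$. Thus none of them has $CH_0=\Z$, whereas every pencil of Enriques surfaces does (see \cite[Lemma 2.4]{OS1}). We know of no earlier three-dimensional counterexample with $CH_0=\Z$ and Kodaira dimension zero. By Voisin's theorem, the Kodaira dimension cannot be lowered further.

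As an application, we consider the index of the generic fiber. The main theorem of \cite{OS2}, which answers a question of Colliot-Th\'el\`ene and Voisin \cite{CTV}, gives pencils of Kodaira dimension one and even index. This too can be achieved in Kodaira dimension zero.

\begin{thm}[=Theorem \ref{index'}]\label{index}
There is a simply connected pencil of Enriques surfaces defined over $\Q$, of Kodaira dimension zero and with torsion-free cohomology, on which every curve has even degree over $\P^1$.
\end{thm}

Like the examples of \cite{D,OS1,OS2}, ours are resolved quotients by involutions with isolated fixed points. The idea of proving congruences for the exceptional planes by specialization, and of permuting them by monodromy, is due to Ottem and Suzuki. The main new input is a zero-cycle of degree two with trivial norm (Proposition \ref{cycle}). Combined with the methods of \cite{CTV}, it shows that on a pencil the algebraicity of a class depends only on finitely many intersection numbers modulo two.

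The paper is organized as follows. Section 2 constructs this zero-cycle. Section 3 contains the criterion for algebraicity and the geometry of our examples. We prove Theorem \ref{main} in Section 4 and Theorem \ref{index} in Section 5.

Varieties are complex unless another ground field is indicated.

\section{Zero-cycles on Enriques surfaces}
Let $K$ be the function field of a complex curve and $S$ an Enriques surface over $K$. A bar denotes base change to $\overline K$. A trivialization of $\omega_S^{\otimes2}$ defines a K3 cover $\pi\colon T\to S$, with class $a\in H^1(S,\Z/2)$. We define the \emph{norm} of a zero-cycle by
\[
\nu\Big(\sum n_c\,c\Big)=\prod N_{K(c)/K}\big(a(c)\big)^{n_c}\in K^*/K^{*2}.
\]
Twisting $T$ by $\gamma\in K^*$ multiplies $\nu(z)$ by $\gamma^{\deg z}$, so the norm of a cycle of even degree does not depend on $T$. Cycles pushed forward from $T$ have trivial norm.

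\begin{prop}\label{cycle}
There is a zero-cycle $z$ on $S$ with $\deg z=2$ and $\nu(z)=1$.
\end{prop}

We call $S$ \emph{generic} if $\overline T$ has Picard number $10$. Then $\Pic\overline T=\pi^*\Num\overline S$. All squares in this lattice are divisible by $4$, so there are no $(-2)$-curves and the closed positive cone is the nef cone.

\begin{lem}\label{generic}
It is enough to prove Proposition \ref{cycle}, for all $K$, when $S$ is generic.
\end{lem}
\begin{proof}
Embed $S$ in a projective space. The groups $H^1(\O_S(1))$, $H^2(\O_S)$ and $H^2(\Theta_S)$ vanish, so the Hilbert scheme is smooth at $[S]$ and its universal family is complete there. By the local Torelli theorem \cite[Chapter VIII]{BHPV}, the member over the generic point is generic in the above sense.

Let $\O$ be the local ring of the Hilbert scheme at $[S]$. Sending a regular system of parameters to algebraically independent elements of $t\C[[t]]$ embeds $\O$ in $K[[t]]$. We obtain a smooth family over $K[[t]]$ with special fiber $S$, to which $T$ extends. Let $K'\subset\bigcup_nK((t^{1/n}))$ be the field generated by $\O$ and $k=\bigcup_n\C((t^{1/n}))$. It is a function field in one variable over $k$, and $k\simeq\C$ as an abstract field. The generic case thus gives a cycle of degree two and trivial norm over $K'$, hence over some $K((t^{1/n}))$.

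Its specialization to $S$ has the same properties. Indeed, at a closed point $c$ the class $a(c)$ is represented by a unit $w$ of the valuation ring of the residue field, and $N(w)$ reduces to $N(\overline w)^e$, where $e$ is the ramification index.
\end{proof}

We recall some facts on the lattice $\Num\overline S\simeq E_{10}$ from \cite[Chapter II]{CD}. Its Dynkin diagram is the chain $1-2-\cdots-9$ with a node $0$ attached to $3$. The Weyl group $\mathsf W$ is the group of all isometries preserving the positive cone. The fundamental chamber is spanned by the fundamental weights $\omega_0,\dots,\omega_9$, and the stabilizer of any of its vectors is generated by the simple reflections fixing it. We write $\mathsf W_i$ for the stabilizer of $\omega_i$. The vector $\omega_9$ is primitive and isotropic. We have $\omega_1^2=4$, and $|\omega_1\cdot e|\geq2$ for every isotropic $e\neq0$.

We say that $S$ has \emph{type $i$} if $\omega_i$ is Galois invariant for some isometry $\Num\overline S\simeq E_{10}$ respecting the positive cones.

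\begin{lem}\label{89}
Let $S$ be generic. If it has type $8$, it has a zero-cycle of degree $2$ and trivial norm. If it has type $9$, it has one of degree $4$ and trivial norm.
\end{lem}
\begin{proof}
The orbit $\mathsf W_8\omega_9$ consists of two vectors $e,e'$ with $e\cdot e'=1$. In type $8$, the elliptic pencils $|\pi^*e|$ and $|\pi^*e'|$ therefore make $T$ a double cover of a form of $\P^1\times\P^1$. This form has a $K$-point by Tsen's theorem, and we push its fiber forward to $S$.

In type $9$, the class $2\omega_9$ defines a genus one fibration $S\to\P^1_K$. By unimodularity, some divisor on $\overline S$ has degree $2$ on the fibers. Hence the relative $\Pic^2$ is geometrically birational to the Jacobian fibration, which is a rational surface \cite[Section 5.7]{CD}. Its $K$-points are therefore dense \cite{GHS}, \cite[IV.6]{Ko}. As $\mathrm{Br}\,K=0$, we get a divisor of degree $2$ on a smooth fiber. Twice this divisor has trivial norm.
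\end{proof}

\begin{lem}\label{1}
If $S$ is generic of type $1$, it has a zero-cycle of degree $2$ and trivial norm.
\end{lem}
\begin{proof}
\emph{Step 1: a projective model.} Since $\mathrm{Br}\,K=0$, the class $h=\pi^*\omega_1$ is that of a line bundle on $T$. It is primitive and ample, $h^2=8$, and its degree on each elliptic curve is at least $4$. By \cite{SD}, it embeds $T$ in $\P^5_K$ as a complete intersection of three quadrics $Q_1,Q_2,Q_3$.

By Riemann--Roch on $\overline S$, the covering involution has two eigenspaces of dimension $3$ in $H^0(\overline T,h)$, and the invariant part of $H^0(\overline T,2h)$ has dimension $9$. The invariant quadratic forms span a space of dimension $12$, so the $Q_i$ are invariant:
\[
Q_i=A_i(x_0,x_1,x_2)+B_i(y_0,y_1,y_2).
\]
The two eigenspaces are defined over a quadratic \'etale $K$-algebra $L$. We choose the coordinates so that each Galois automorphism either fixes all $x_j,y_j,A_i,B_i$, or interchanges $x_j$ with $y_j$ and $A_i$ with $B_i$. Every construction symmetric in $x$ and $y$ then descends to $K$.

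The involution is free, so neither the $A_i$ nor the $B_i$ have a common zero in $\P^2$. The surface $\overline S$ is the locus in $\P^2\times\P^2$ where $(A_i)$ and $(B_i)$ are proportional. Put $\xi=A_1/x_0^2$ and $\eta=B_1/y_0^2$. Then $\overline K(T)=\overline K(S)(\sqrt{\xi\eta})$, so $\xi\eta\in K(S)$ represents $a$ up to a constant.

We choose $Q_1,Q_2$ such that $Q_1$ is smooth and their pencil has six distinct singular members. Since $K$ is Hilbertian, we may also assume that the Galois automorphisms fixing the coordinates act transitively on the four points $A_1=A_2=0$, and on the four points $B_1=B_2=0$. Indeed, these sets are the fibers of the degree four maps $(A_i),(B_i)\colon\P^2\to\P^2$ over the $K$-point determined by the pencil (see \cite[Corollary 12.2.3]{FJ}). We take $x_0$ and $y_0$ non-zero at these points.

\emph{Step 2: a one-cycle on an auxiliary threefold.} Let $R$ be the $K$-variety given geometrically by
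\[
u_2A_1=u_1A_2,\qquad u_2B_1=u_1B_2\qquad\text{in }\P^1\times\P^2\times\P^2.
\]
It is the fiber product of two conic bundles with smooth total spaces and disjoint discriminants, so it is smooth. On $R$ write $A_i=u_ie_x$ and $B_i=u_ie_y$ for $i=1,2$. Each of the divisors $G_x=\{e_x=0\}$ and $G_y=\{e_y=0\}$ has four geometric components. Let $G=G_x+G_y$, and let $P$ be the fiber $u_1=0$, a product of two smooth conics.

We claim that there is a one-cycle $\Gamma$ on $R$, defined over $K$, such that
\begin{equation}\label{gamma}
\Gamma\cdot P=2,\qquad \Gamma\cdot G_j=0\quad\text{for each geometric component $G_j$ of $G$.}
\end{equation}
For the first condition we use a classical argument of Albert. Let $K_1=K(u_2/u_1)$ and $L_1=L\otimes_KK_1$. The generic fiber of $R\to\P^1$ is the Weil restriction of the conic of a quaternion algebra over $L_1$. On pure quaternions, $w\mapsto w^2\in L_1/K_1\simeq K_1$ is a quadratic form in six variables over the $C_2$ field $K_1$. Hence $w^2=\gamma\in K_1$ for some $w\neq0$. If $\gamma\neq0$, then $K_1(\sqrt\gamma)$ splits the algebra. If $\gamma=0$, then either the algebra is split, or $L_1=K_1\times K_1$ and one of its two factors is split. In all cases the generic fiber has a zero-cycle of degree $2$. Let $\Gamma_0$ be its closure.

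By transitivity, $\Gamma_0$ has the same intersection number $m_x$ with all components of $G_x$, and the same number $m_y$ with those of $G_y$. If $L$ is a field, then $m_x=m_y$. By Tsen's theorem $P$ has a $K$-point. Let $\ell_x,\ell_y\subset P$ be the two conics through it along which $x$, respectively $y$, varies. Then $\Gamma=\Gamma_0-m_x\ell_x-m_y\ell_y$ is defined over $K$ and satisfies \eqref{gamma}.

\emph{Step 3: reciprocity.} Consider the divisors
\[
\widetilde S=\{A_3e_y=B_3e_x\},\qquad S'=\{e_xy_0^2=e_yx_0^2\},\qquad H=\{x_0y_0=0\}.
\]
The scheme $\widetilde S\setminus G$ is an open subset of $S$. No two of $\widetilde S,S',G,P,H$ have a common component; for $\widetilde S$ and $S'$ this holds because $\xi\eta$ is not a square on $\overline S$. The function $A_3/A_1-B_3/B_1$ has divisor $\widetilde S-G-P$, so $\Gamma\cdot\widetilde S=2$. By the moving lemma, we may assume that $\Gamma$ meets the union of the five divisors properly, and only at smooth points of this union. Then $z=\Gamma\cdot\widetilde S$ is a zero-cycle of degree $2$ on $S$.

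To compute its norm, we use the elements
\[
\varphi=\xi\eta,\qquad\psi=(\xi-\eta)(A_3/A_1-B_3/B_1)
\]
of $K(R)$, which satisfy
\[
\dv\varphi=G+2P-2H,\qquad\dv\psi=\widetilde S+S'-G-2H.
\]
Modulo squares, the tame symbol of $(\varphi,\psi)$ is as follows. Along $\widetilde S$ it is $\varphi$. Along $P$ and $H$ it is trivial, as both orders are even. Along $S'$ it is trivial, as $\varphi=((\xi+\eta)/2)^2$ there. Along $G$ it is $\varphi\psi$. On $G_x$ we have $\varphi\psi=-\eta^2A_3/x_0^2$, and $A_3/x_0^2$ is constant on each geometric component; the same holds for $G_y$. So on a $K$-component of $G$ the symbol is a constant $\gamma\in M^*$, where $M$ is the field of definition of one of its geometric components $G_j$.

Now apply Weil reciprocity to $(\varphi,\psi)$ on the normalized components of $\Gamma$. The points on $\widetilde S$ contribute $\nu(z)$. Those on a component of $G$ contribute $N_{M/K}(\gamma)^{\Gamma\cdot G_j}=1$, and all others contribute squares. Hence $\nu(z)=1$.
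\end{proof}

\begin{proof}[Proof of Proposition \ref{cycle}]
We may assume that $S$ is generic. Let $\mathcal D(S)\subset2\Z$ be the group of even degrees of zero-cycles with trivial norm. It contains $2c_2(S)=24$, and $[K':K]\,\mathcal D(S_{K'})\subset\mathcal D(S)$ for each finite extension $K'/K$.

After moving an invariant ample class into the fundamental chamber, we see that $S$ has type $i$ for some $i\leq8$. The Galois group then acts on the orbit $\mathsf W_i\omega_j$, which has $d=[\mathsf W_i:\mathsf W_i\cap\mathsf W_j]$ elements. If a prime $p$ does not divide $d$, then $S$ acquires type $j$ over an extension of degree prime to $p$. The Dynkin diagram gives the following values.
\[
\begin{array}{c|c|c|c}
i&\mathsf W_i&(j,d)\text{ for }p=2&(j,d)\text{ for }p=3\\ \hline
0&A_9&(8,45)&(9,10)\\
2&A_1\times A_8&(0,9)&(1,2)\\
3&A_1\times A_2\times A_6&(8,21)&(9,7)\\
4&A_4\times A_5&(8,15)&(1,5)\\
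5&D_5\times A_4&(6,5)&(9,5)\\
6&E_6\times A_3&(1,27)&(9,4)\\
7&E_7\times A_2&(8,3)&(6,56)
\end{array}
\]
Thus $S$ has type $1$ or $8$ over an extension of odd degree, and type $1$, $8$ or $9$ over an extension of degree prime to $3$. By Lemmas \ref{89} and \ref{1}, the group $\mathcal D(S)$ contains an integer congruent to $2$ modulo $4$ and an integer prime to $3$. Since it contains $24$, it equals $2\Z$.
\end{proof}

\section{Geometry of Enriques fibrations}
Let $f\colon X\to B$ be an Enriques fibration, $F$ the class of a fiber, and $S$ the generic fiber over $K=\C(B)$. The smooth fibers carry no holomorphic forms of positive degree, so $h^{2,0}(X)=h^{3,0}(X)=0$. In particular, every class in $H^4(X,\Z)$ is a Hodge class.

In what follows, $U\subset B$ is a dense affine open set over which $f$ is smooth and $a$ extends to a class in $H^1(X_U,\Z/2)$.

\begin{lem}\label{open}
A class in $H^4(X,\Z)$ is algebraic if its restriction to $X_U$ is algebraic.
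\end{lem}
\begin{proof}
We follow the method of \cite[Section 3]{CTV}. On a smooth threefold $V$, let $\HH^q(A)$ be the Zariski sheaf associated with $H^q(-,A)$. It vanishes for $q>3$, and its sections inject under restriction to dense open sets. The Bloch--Ogus spectral sequence \cite{BlO} gives an exact sequence
\begin{multline*}
H^3(V,\Z)\to H^0(V,\HH^3(\Z))\xrightarrow{d}H^2(V,\HH^2(\Z))\\
\to H^4(V,\Z)\to H^1(V,\HH^3(\Z))\to0,
\end{multline*}
where $H^2(V,\HH^2(\Z))$ is a quotient of $CH^2(V)$, mapping to $H^4(V,\Z)$ by the cycle class. The sheaf $\HH^3(\Z)$ is torsion-free \cite[Th\'eor\`eme 3.1]{CTV}. So if $H^0(V,\HH^3(\Z))=0$, we have
\[
\big(H^4(V,\Z)/H^4_{\alg}(V,\Z)\big)[n]=H^0(V,\HH^3(\Z/n)).
\]
The right side injects under restriction, and $Z^4(X)$ is finite. It therefore suffices to prove that $H^0(X_U,\HH^3(\Z))=0$.

Let $\zeta$ be a section. We may replace it by a non-zero multiple and shrink $U$. The cycle $d\zeta$ is homologically trivial, so it has degree zero on $S$. Since $CH_0(S)\otimes\Q=\Q$ by \cite{BKL}, we may assume that $d\zeta=0$. Then $\zeta$ comes from $H^3(X_U,\Z)$. After shrinking $U$, there is a finite \'etale cover $U'\to U$ such that the second rational cohomology of the fibers is spanned by divisors on $X_{U'}$. By Leray--Hirsch, $H^3(X_{U'},\Q)$ is spanned by products of these divisors with $H^1(U',\Q)$, so it dies on a dense open set. The same then holds for $H^3(X_U,\Q)$. Hence $\zeta=0$.
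\end{proof}

For $\beta\in H^4(X,\Z)$, set
\[
\nu(\beta)=f_*(\beta|_{X_U}\cup a)\in H^1(U,\Z/2)\subset K^*/K^{*2}.
\]
For the class of a one-cycle, this is the norm of its restriction to $S$. Let $D$ be the branch divisor of the normalization of $X$ in $T$. It is vertical and divisible by $2$ in $\Pic X$. We write $D_b$ for its part over $b\in B$.

\begin{lem}\label{criterion}
If $\beta\cdot F$ is even and $\nu(\beta)=1$, then $\beta$ is algebraic. In particular, on a pencil $\beta$ is algebraic if $\beta\cdot F$ and all the $\beta\cdot D_b$ are even.
\end{lem}
\begin{proof}
By Proposition \ref{cycle}, we can subtract an algebraic class and assume that $\beta\cdot F=0$. The Leray spectral sequence places $\beta|_{X_U}$ in the subgroup $H^1(U,R^3f_*\Z)$. By Poincar\'e duality on the fibers, cup product with $a$ is an isomorphism $R^3f_*\Z\to R^4f_*(\Z/2)=\Z/2$. So $\nu$ is injective on this subgroup and $\beta|_{X_U}=0$. Now apply Lemma \ref{open}.

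The boundary of $a$ in $H^2_{X_b}(X,\Z/2)$ is the class of $D_b$, and $f_*$ commutes with boundary maps. Hence $\ord_b\nu(\beta)\equiv\beta\cdot D_b \bmod 2$. A function on $\P^1$ with even orders is a square, which gives the last assertion.
\end{proof}

Our examples come from pairs $(Y,\iota)$ with the following properties:
\begin{itemize}
\item[$(*)$] $Y$ is a simply connected smooth projective threefold with $H_2(Y,\Z)$ torsion-free and a K3 fibration $Y\to\P^1$. The involution $\iota$ acts over $\P^1$, is trivial on $H^2(Y,\Z)$, and has a finite non-empty fixed locus $\Phi$.
\end{itemize}
Let $X$ be the quotient by $\iota$ of the blow-up of $Y$ along $\Phi$. It is a pencil of Enriques surfaces containing a plane $E_z$ for each $z\in\Phi$. We write $E_I=\sum_{z\in I}E_z$ and take for $T$ the generic fiber of $Y$, so that $D=E_\Phi$.

\begin{lem}\label{top}
The threefold $X$ is simply connected and has torsion-free cohomology. The image of the map $H^4(X,\Z)\to\F_2^\Phi$, $\beta\mapsto(\beta\cdot E_z)$, consists of the vectors with sum zero. If $K_Y=0$, then $\kappa(X)=0$.
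\end{lem}
\begin{proof}
The first assertion is proved as in \cite[Lemma 2.7]{OS1}. The fundamental group of $X^\circ=(Y\setminus\Phi)/\iota$ is $\Z/2$, generated by a loop around any $E_z$. So $X$ is simply connected. The Gysin sequence embeds $H^3(X,\Z)$ in $H^3(X^\circ,\Z)$. Since $H^p(\Z/2,H^{3-p}(Y,\Z))=0$ for $p=1,2,3$, the latter embeds in the torsion-free group $H^3(Y,\Z)$. Duality and universal coefficients give the other degrees.

If $E_I$ has even intersection with every class, then it is divisible by $2$ in $H^2(X,\Z)=\Pic X$. It is then the branch divisor of a double cover, which is \'etale over $X^\circ$. This forces $I=\emptyset$ or $I=\Phi$, and proves the second assertion. Finally, if $K_Y=0$, then $2K_X=E_\Phi$ is effective and exceptional.
\end{proof}

\begin{lem}\label{special}
Let $p$ be an odd prime and $\mathcal Y$ a projective model of $(Y,\iota)$ over $\Z_{(p)}$. Assume that the fixed scheme is finite \'etale and lies in the smooth locus of $\mathcal Y$. Assume that the special fiber is a union of $\iota$-stable closed sets $Y'$ and $Y''$ with no common fixed point. Let $I\subset\Phi$ be the set of points which specialize to $Y'$ at a given place of $\overline\Q$ over $p$. Then $\alpha\cdot E_I$ is even for every algebraic one-cycle $\alpha$ on $X$.
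\end{lem}
\begin{proof}
Up to algebraic equivalence, $\alpha$ is defined over a number field, over which we may assume that $\Phi$ splits. Blowing up the fixed sections and dividing by $\iota$ gives a model of $X$ at the chosen place. On it the $E_z$ extend to Cartier divisors. Their sum is the branch divisor of a flat double cover, so it is divisible by $2$ in the Picard group.

Specialization preserves intersection numbers with Cartier divisors \cite[Section 20.3]{F}, so we need only consider an integral curve $C$ in the geometric special fiber. If $C$ lies over $Y''$, it is disjoint from $E_I$. If it lies over $Y'$, it is disjoint from $E_{\Phi\setminus I}$, and $C\cdot E_I=C\cdot E_\Phi$ is even.
\end{proof}

In our applications, $\mathcal Y$ is cut out of a smooth scheme by invariant equations $\sigma_i$ which modulo $p$ meet the ambient fixed locus transversally in finitely many points. The first assumption then holds. Moreover, any factorization of $\sigma_1$ modulo $p$ into two invariant factors gives $Y'$ and $Y''$, since $d\sigma_1$ vanishes where both factors do.

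We will use three families. In each of them, $W$ is a smooth complete intersection of quadrics of the form $A(x)+B(y)$, with the involution $\iota(x,y)=(x,-y)$. The threefold $Y\subset\P^1\times W$ is defined by $m=\dim W-3$ invariant forms $\sigma_i$, and $(s:t)$ are the coordinates on $\P^1$.
\[
\begin{array}{c|c|c|c|c|c}
\text{family}&\text{variables }x,\ y&\text{quadrics}&m&\text{bidegree of }\sigma_i&\omega_Y\\ \hline
\mathrm{(A)}&5,\ 3&3&2&(1,1)&\O\\
\mathrm{(B)}&3,\ 3&1&2&(1,2)&\O\\
\mathrm{(C)}&3,\ 3&2&1&(n,2),\ n\geq2&\O(n-2,0)
\end{array}
\]
The general fiber of $Y\to\P^1$ is an intersection of three quadrics in $\P^5$. If $Y$ is a smooth threefold with finite non-empty fixed locus, then $(*)$ holds by the Lefschetz hyperplane theorem.

\begin{lem}\label{A}
There is a smooth member of {\rm(A)} over $\Q$ whose fixed locus consists of $16$ points in distinct fibers, such that for each algebraic one-cycle $\alpha$ all the numbers $\alpha\cdot E_z$ have the same parity.
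\end{lem}
\begin{proof}
For general coefficients $W$ does not meet $\{x=0\}$, and its fixed locus $W^\iota$ is a smooth curve of degree $8$ in $\{y=0\}=\P^4$. By Bertini, $Y$ is smooth. Its fixed locus is a general hyperplane section of the irreducible curve $\{\sigma_1=0\}\subset\P^1\times W^\iota$ of degree $16$. By the uniform position lemma \cite[III.1]{ACGH}, its monodromy group is $S_{16}$.

Consider the member with $\sigma_1=t\ell_1(x)$ and $\sigma_2=(t-s)\ell_2(x)$, where $W,\ell_1,\ell_2$ are general with integer coefficients. It has $16$ reduced fixed points, $8$ of which lie over $t=0$. This remains true modulo a large prime $p$. By Hilbert's irreducibility theorem, there is a smooth member congruent to it modulo $p$ for which the Galois group acts on $\Phi$ as $S_{16}$. Lemma \ref{special} and Galois conjugation show that $\alpha\cdot E_I$ is even whenever $|I|=8$. So all the parities agree. If two fixed points were in the same fiber, then all would be, which is false modulo $p$.
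\end{proof}

In family (B) we take $W=\{x_0x_2-x_1^2+y_0y_2-y_1^2=0\}$. Its fixed locus consists of two conics $W_1,W_2$, both isomorphic to $\P^1_\Q$. In family (C) we define $W$ by
\[
x_0^2-x_2^2+y_0^2+y_1^2-2y_2^2=x_1^2-x_2^2+2y_0^2+3y_1^2-5y_2^2=0.
\]
Its fixed locus consists of eight rational points, $W_1,\dots,W_4$ in $\{y=0\}$ and $W_5,\dots,W_8$ in $\{x=0\}$.

Let $\Sigma$ be a finite set covered by subsets $\Sigma_j$, one for each $W_j$. We require $|\Sigma_j|=8$ in case (B) and $|\Sigma_j|=n$ in case (C). Call $I\subset\Sigma$ \emph{admissible} if it meets each $\Sigma_j$ in exactly four elements in case (B), and in exactly one element in case (C). We assume that an admissible subset exists.

\begin{lem}\label{BC}
There are an embedding $\Sigma\subset\P^1(\Q)$ and a smooth member $Y$ over $\Q$ with the following properties. The set $\Phi\cap(\P^1\times W_j)$ maps bijectively onto $\Sigma_j$, and $\sum_{b\in I}\alpha\cdot D_b$ is even for each admissible $I$ and each algebraic one-cycle $\alpha$.
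\end{lem}
\begin{proof}
Choose rational points $w_{j,b}\in W_j$ for $b\in\Sigma_j$, pairwise distinct in case (B). Choose distinct large primes $p_I$, one for each admissible $I$. Then choose distinct integers $t_b$, $b\in\Sigma$, such that $t_b\equiv0\bmod p_I$ for $b\in I$. For $b\notin I$, we require the $t_b$ to be $1$ modulo $p_I$ in case (B), and to be non-zero and distinct modulo $p_I$ in case (C). Let $\Phi$ be the set of points $((1:t_b),w_{j,b})$. Let $\mathcal V$ be the lattice of integral invariant forms of the given bidegree vanishing on $\Phi$.

Fix $I$ and work modulo $p_I$. The invariant quadrics surject onto $H^0(W^\iota,\O(2))$. It follows that the points of $\Phi$, which remain distinct, impose independent conditions on the invariant forms. They are cut out transversally on $\P^1\times W^\iota$ by forms $\overline\sigma_i$ with $t\mid\overline\sigma_1$. In case (B), take $tq$ and $(t-s)q'$, where the quadrics $q$ and $q'$ cut out the $w_{j,b}$ with $b\notin I$ and with $b\in I$ respectively. In case (C), take a multiple of $t$ which restricts to $\prod_{b\in\Sigma_j}(t-t_bs)$ on $\P^1\times W_j$.

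By independence, the $\overline\sigma_i$ lift to $\mathcal V$. By the Chinese remainder theorem, the tuples $(\sigma_i)\in\mathcal V^m$ with these reductions for all $I$ are Zariski dense in $\mathcal V^m\otimes\Q$. For such a tuple the fixed scheme over each $\Z_{(p_I)}$ consists exactly of the sections given by $\Phi$, and $Y$ is smooth along $\Phi$. The congruences will follow from Lemma \ref{special} once we know that a general tuple defines a threefold which is smooth outside $\Phi$.

The lattice $\mathcal V$ is the sum of its parts in $x$ and in $y$. The first contains the $x$-parts of the $\sigma_i$, and those of the equations of $W$ multiplied by arbitrary forms in $s,t$ of the given degree. So it cuts out a finite reduced subscheme of $\P^1\times\P^2$, and so does the second. Outside $\Phi$, the base scheme of $\mathcal V$ is therefore empty or a smooth curve. Its conormal spaces in $\P^1\times W$ have dimension $m+2$, and linear dependence of $m$ vectors in such a space is a condition of codimension $3$. Hence a general $Y$ is smooth along this curve. It is smooth elsewhere by Bertini.
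\end{proof}

\section{Proof of Theorem \ref{main}}
We begin with the two restrictions on the defect.

\begin{thm}\label{exponent}
For every Enriques fibration $X$, the finite group $Z^4(X)$ is killed by $2$.
\end{thm}
\begin{proof}
For any $\beta\in H^4(X,\Z)$, the class $2\beta$ satisfies the conditions of Lemma \ref{criterion}.
\end{proof}

\begin{thm}\label{bound}
If $X$ is a pencil of Enriques surfaces with $\kappa(X)=0$, then $Z^4(X)\simeq(\Z/2)^r$ with $r\leq14$.
\end{thm}
\begin{proof}
Let $X'\to\P^1$ be a $\Q$-factorial terminal relative minimal model. Its generic fiber is $S$. By birational invariance, we may take for $X$ any resolution of $X'$ which is an isomorphism over the smooth locus. The divisor $2K_{X'}$ is relatively nef and linearly equivalent to a vertical divisor. Zariski's lemma gives $2K_{X'}\sim\sum c_bX'_b$ with $c_b\in\Q$, and $\sum c_b=0$ since $\kappa(X)=0$.

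The threefold $X$ has no multiple fiber: if $X_b=eG$, then Riemann--Roch gives $1=\chi(\O_{X_b})=e\chi(\O_G)$. So $c_b\in\Z$ whenever $2K_{X'}$ is Cartier along $X'_b$.

Let $\Sigma\subset\P^1$ be the image of the non-Gorenstein points of $X'$, and $N=|\Sigma|$. Each such point has a non-empty basket of cyclic quotient singularities \cite[(6.4)]{R}. As $K_{X'}$ is numerically trivial, the indices $r_i$ occurring in the baskets satisfy \cite[Corollary 10.3]{R}
\begin{equation}\label{reid}
\sum(r_i-1/r_i)=24\chi(\O_{X'})=24.
\end{equation}
Thus $1\leq N\leq16$. For $b\notin\Sigma$, the line bundle $\omega_{X'}$ has order $2$ near $X'_b$, so a twist of $T$ extends to an \'etale cover there. Hence $D_b\equiv0$ or $F$ modulo $2$. Also $\sum_bD_b\equiv0$. So $F$ and the $D_b$ span a subspace of $H^2(X,\Z)/2$ of dimension at most $N$. By Lemma \ref{criterion},
\begin{equation}\label{delta}
r\leq N-\delta,
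\end{equation}
where $\delta$ is the dimension of the space of vectors $(\alpha\cdot F,(\alpha\cdot D_b)_b)\bmod2$ with $\alpha$ algebraic.

We may thus assume that $N\geq15$. The terms of \eqref{reid} take the values $\frac32,\frac83,\frac{15}4,\dots$, and fifteen of them cannot add up to $24$. So the baskets consist of sixteen points of type $\frac12(1,1,1)$, at most two of which belong to any one fiber. In particular $2K_{X'}$ is Cartier, and $2K_{X'}\sim0$. Let $Y'\to X'$ be the associated double cover, and take its generic fiber for $T$. The cover is \'etale outside the non-Gorenstein points, and $Y'$ is terminal with trivial canonical sheaf. Let $Y$ be a resolution of $Y'$. It is fibered in K3 surfaces over $\P^1$, so $h^1(\O_Y)=0$. Serre duality on $Y'$ then gives $h^2(\O_Y)=0$. By Totaro's theorem \cite[Theorem 4.1]{T}, all of $H^4(Y,\Z)$ is algebraic.

We claim that $Y$, and hence $X$, has a one-cycle of odd degree over $\P^1$. Otherwise the class of a fiber is divisible by $2$ in $\Pic Y$ modulo torsion. Its half is trivial on the K3 surface $T$, so by Zariski's lemma it is a rational combination of fibers. Hence some fiber $Y_b$ is divisible by $2$ as a divisor. Since $Y'\to X'$ is \'etale in codimension one, $X'_b=2G$ for a Weil divisor $G$. Locally $G$ is a multiple of $K_{X'}$ \cite[Corollary 5.2]{Ka}, so Reid's formula \cite[Theorem 10.2]{R} applies:
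\[
\chi(\O_{X'}(G))=\chi(\O_{X'})+\frac{G\cdot c_2}{12}-\frac k8=\frac32-\frac k8.
\]
Here $k\leq2$ counts the basket points at which $G$ is not Cartier. The right side is not an integer, which proves the claim. So $\delta\geq1$, and the case $N=15$ follows.

If $N=16$, each non-Gorenstein point has a basket with one element. By the classification of terminal singularities \cite[(6.1), (6.4)]{R}, it is itself of type $\frac12(1,1,1)$. Resolve it by one blow-up. For $b\in\Sigma$, the divisor $D_b$ is then the exceptional plane, so $K_X^2\cdot D_b=1$. As $K_X^2\cdot F=0$, we get $\delta\geq2$. The theorem follows from \eqref{delta}.
\end{proof}

We now show that there are no other restrictions.

\begin{thm}\label{examples}
For every $r\geq1$ there is a simply connected pencil of Enriques surfaces $X$ over $\Q$ with torsion-free cohomology and $Z^4(X)\simeq(\Z/2)^r$. If $r\leq14$, we can take $\kappa(X)=0$.
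\end{thm}
\begin{proof}
We use the threefolds of Lemmas \ref{A} and \ref{BC}. Lemma \ref{top} gives the topological assertions. It also gives $\kappa(X)=0$ in families (A) and (B), and in (C) for $n=2$.

Let $\Sigma$ be the image of $\Phi$ in $\P^1$. Define $\varepsilon\colon H^4(X,\Z)\to\F_2^\Sigma$ by $\varepsilon(\beta)=(\beta\cdot D_b)_b$, and put $\Lambda=\varepsilon(H^4_{\alg}(X,\Z))$. The image of $\varepsilon$ has dimension $|\Sigma|-1$ by Lemma \ref{top}. A section of $Y\to\P^1$ gives a curve of degree one on $X$ with $\varepsilon=0$, because the pullback of each $E_z$ is divisible by $2$. When there is a section, Lemma \ref{criterion} therefore yields
\begin{equation}\label{rank}
Z^4(X)\simeq(\Z/2)^{|\Sigma|-1-\dim\Lambda}.
\end{equation}
In (A), (B), and (C) with $n=2$, the $\sigma_i$ have $\dim W$ coefficients in total as forms in $s,t$. These have a common zero on $W$, which gives a section.

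In (A) and (B), the scheme $Y\cap\{y=0\}$ is a reduced set of fixed points. So $y$ defines a morphism $X\to\P^2$, which maps the planes over these points isomorphically and contracts the other $E_z$. The square of the pullback of a line shows that $\Lambda$ contains the indicator vector $1_\Sigma$ in case (A), and $1_{\Sigma_1}$ in case (B). By symmetry it also contains $1_{\Sigma_2}$ in case (B).

\emph{The case $r=14$.} Take the threefold of Lemma \ref{A}. Then $|\Sigma|=16$ and $\Lambda=\langle1_\Sigma\rangle$, so \eqref{rank} gives $(\Z/2)^{14}$.

\emph{The case $9\leq r\leq13$.} Take family (B) with $|\Sigma_1\cap\Sigma_2|=c=13-r$. By Lemma \ref{BC}, each $v\in\Lambda$ has sum zero on every admissible set. If $c=0$, exchanging one element of an admissible set shows that $v$ is constant on $\Sigma_1$ and on $\Sigma_2$. If $1\leq c\leq4$, consider the admissible sets with one element in $\Sigma_1\cap\Sigma_2$ and three in each of $\Sigma_1\setminus\Sigma_2$ and $\Sigma_2\setminus\Sigma_1$. They show that $v$ is constant on each of these three parts, and that the three values add up to zero. In both cases $\Lambda=\langle1_{\Sigma_1},1_{\Sigma_2}\rangle$. Since $|\Sigma|=16-c$, the exponent in \eqref{rank} is $13-c=r$.

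\emph{The case $1\leq r\leq8$.} Take family (C) with $n=2$. Let $\Sigma$ be a disjoint union of $r$ pairs, and let each $\Sigma_j$ be one of them, every pair being used. The admissible sets are the transversals. So each element of $\Lambda$ is the indicator vector of a union of an even number of pairs.

Conversely, for $i\leq4<j$ the line through $W_i$ and $W_j$ lies in $W$. The product of $\P^1$ with this line meets $Y$ in the curve
\begin{equation}\label{line}
g_i(s,t)\lambda^2+g_j(s,t)\mu^2=0,
\end{equation}
where $g_i$ and $g_j$ have zero sets $\Sigma_i$ and $\Sigma_j$. If $\Sigma_i\neq\Sigma_j$, this is a smooth $\iota$-stable curve with one fixed point over each element of $\Sigma_i\cup\Sigma_j$. Its image in $X$ has $\varepsilon=1_{\Sigma_i}+1_{\Sigma_j}$. These vectors span all even unions of pairs. Thus $\dim\Lambda=r-1$, and the exponent in \eqref{rank} is $(2r-1)-(r-1)=r$.

\emph{The case $r\geq15$.} Take family (C) with $n=r+1$ and $\Sigma_j=\Sigma$ for all $j$. The forms $g_j$ are proportional, so the curve \eqref{line} contains a section. Every singleton is admissible, so $\Lambda=0$. The exponent in \eqref{rank} is $n-1=r$.
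\end{proof}

\section{Application to the index of Enriques surfaces}
The pencils of Theorem \ref{examples} have sections. To obtain even index, we start instead from a K3 fibration with a double fiber. Such fibrations exist on Calabi--Yau threefolds containing an Enriques surface \cite{BN}. For threefolds of the kind used below, without the involution, see \cite[Section 4]{Su}.

Let $P$ be the quotient of
\[
\{(\tau,t,u,v)\in\C\times\C\times\C^3\times\C^3\mid u\neq0,\ (\tau,v)\neq0\}
\]
by the free action $(\lambda,\mu)\cdot(\tau,t,u,v)=(\lambda\tau,\lambda^2t,\mu u,\lambda\mu v)$ of $(\C^*)^2$. It is the total space of a line bundle, with fiber coordinate $t$, over the blow-up of $\P^5$ along a plane. The map to $\P^5$ is $(\tau u:v)$. Define $Y\subset P$ by
\[
\sigma_i=tQ_i(u)+Q_i'(\tau u,v)=0,\qquad i=1,2,3,
\]
where $Q_i$ and $Q_i'$ are quadratic forms. If the $Q_i$ have no common zero in $\P^2$, then forgetting $t$ is a closed immersion on $Y$, so $Y$ is projective. If the $Q_i'(0,v)$ have no common zero, then $Y$ lies in $P^\circ=P\setminus\{\tau=t=0\}$. In this case $(\tau^2:t)$ is a morphism $Y\to\P^1$, whose fibers for $\tau\neq0$ are intersections of three quadrics in $\P^5$.

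Let $\iota$ change the signs of $u_2,v_1,v_2$. Its fixed locus in $P$ is the disjoint union of the threefolds
\[
P_1=\{u_2=v_1=v_2=0\},\quad P_2=\{u_0=u_1=v_0=0\},\quad P_3=\{\tau=u_2=v_0=0\}
\]
and the curve $\{\tau=u_0=u_1=v_1=v_2=0\}$. We put $\Phi_j=Y\cap P_j$.

\begin{lem}\label{double}
For general invariant forms $\sigma_i$, the pair $(Y,\iota)$ satisfies $(*)$ and $K_Y=0$. On the associated pencil $X$ we have $F\equiv E_{\Phi_3}\bmod2$.
\end{lem}
\begin{proof}
The invariant forms have no base points. So $Y$ is smooth, misses the fixed curve, and meets each $P_j$ transversally. They map $P_1$ birationally onto its image, so $\Phi_1\neq\emptyset$. The weights of the eight coordinates add up to $(6,6)$, and each $\sigma_i$ has weight $(2,2)$. Hence $K_Y=0$.

The system of all forms $tQ+Q'$ defines a quasi-finite morphism from $P^\circ$ to a projective space. By the Lefschetz theorem of Goresky and MacPherson \cite[Part II, 1.1]{GM}, the inclusion in $P^\circ$ of a general section of codimension three is an isomorphism on $\pi_1$ and $\pi_2$. The smooth members satisfying the two conditions above form a connected proper family, so the same holds for $Y$. Now $\pi_1(P^\circ)=0$ and $\pi_2(P^\circ)=\Z^2$. Moreover $\iota$ acts trivially on the homology of $P^\circ$, since it belongs to a torus acting on $P^\circ$. This proves $(*)$.

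The fixed points with $\tau=0$ are those of $\Phi_3$, and at these points $\tau$ is a local coordinate. The fiber of $Y$ over $(0:1)$ is the divisor of $\tau^2$. So in the corresponding fiber of $X$ the planes $E_z$, $z\in\Phi_3$, have multiplicity one, and the other components have even multiplicity.
\end{proof}

\begin{thm}\label{index'}
There are invariant forms $\sigma_i$ over $\Q$ such that $X$ is a simply connected pencil of Enriques surfaces with torsion-free cohomology and $\kappa(X)=0$, on which every curve has even degree over $\P^1$.
\end{thm}
\begin{proof}
Consider first the member with $Q_1'=0$ and otherwise general integer coefficients. It is projective, and it is the union of its parts $\{t=0\}$ and $\{Q_1=0\}$. The form $\sigma_1=tQ_1(u)$ defines a reduced divisor on each $P_j$. By Bertini, the three equations are transversal on each $P_j$ and have no common zero on the fixed curve. The fixed points are distributed as follows.
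\begin{itemize}
\item[-] On $P_1$, the part $t=0$ contains $4$ points, the intersection of two conics. The equation $Q_1=0$ gives two values of $(u_0:u_1)$, and for each of them eliminating $t$ leaves a quadratic equation in $(\tau:v_0)$. This gives $4$ more points.
\item[-] On $P_2$, the form $Q_1$ is a non-zero multiple of $u_2^2$ and does not vanish.
\item[-] On $P_3$, no fixed point has $t=0$, as two general binary forms in $v_1,v_2$ have no common zero.
\end{itemize}
All of this remains true modulo a large prime $p$.

A general member thus has $|\Phi_1|=8$. Since $P_1$ is mapped birationally onto its image, the uniform position lemma shows that the monodromy group of $\Phi_1$ is $S_8$. By Hilbert's irreducibility theorem, we can choose a member over $\Q$ which is congruent modulo $p$ to the one above, is general in the sense of Lemma \ref{double}, and has Galois group $S_8$ on $\Phi_1$. Lemma \ref{top} gives all the assertions except the last.

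Let $\alpha$ be an algebraic one-cycle on $X$. Apply Lemma \ref{special} to the part $\{Q_1=0\}$. It shows that $\alpha\cdot(E_J+E_{\Phi_3})$ is even, where $J\subset\Phi_1$ has four elements and does not depend on $\alpha$. The set $\Phi_3$ is Galois stable. By conjugation and Lemma \ref{double}, we obtain
\[
\alpha\cdot F\equiv\alpha\cdot E_J\bmod2
\]
for every subset $J\subset\Phi_1$ with four elements. So the numbers $\alpha\cdot E_z$, $z\in\Phi_1$, all have the same parity. A sum of four of them is even, and hence so is $\alpha\cdot F$.
\end{proof}

\end{document}
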